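\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\cl}{\mathcal L}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sB}{\mathsf B}
\newcommand{\se}{\mathsf e}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Spin Chern numbers and Toda tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

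\begin{abstract}
Alexandrov and Norbury proved that the top Chern class of a natural bundle over the moduli space of stable spin curves, paired with $\psi$ classes at Neveu-Schwarz points and summed over Ramond points, gives the generalised Br\'ezin-Gross-Witten (BGW) tau function. We extend their theorem to the total Chern class, to $\psi$ classes at all marked points, and to $r$th roots of any power of the log canonical bundle. The generating function is a tau function of the 2D Toda hierarchy whose lattice variable counts Ramond points. Two linear equations single it out, and a determinant formula exhibits it as a deformation of the generalised BGW model. When the lattice variable equals $\frac12$, it computes the difference between even and odd spin structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Integrals over the moduli space $\Mb_{g,n}$ of stable curves are often governed by integrable hierarchies. The model case is the theorem of Kontsevich and Witten \cite{Kon,Wit} on $\psi$ classes and the KdV hierarchy. For super Riemann surfaces the integrand has an extra factor. The odd directions of their moduli space form a vector bundle $E$ over the moduli space of stable spin curves, and super Weil-Petersson volumes are integrals involving its top Chern class \cite{SW,NorEnu,NorSup}.

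Put $\sigma_i=1$ if the $i$th marked point is Neveu-Schwarz and $\sigma_i=0$ if it is Ramond. Let $\Omega^\sigma_{g,n}$ be the push-forward to $\Mb_{g,n}$ of $2^{g-1+(n+|\sigma|)/2}c_{\rm top}(E^\vee)$, so that $\Omega_{0,3}^{(1,0,0)}=1$ and $\int\Omega_{1,1}^{(1)}=\frac18$. Alexandrov and Norbury \cite[Theorem 1]{AN} proved that
\[
Z^\Omega=\exp\sum_{g,n,m}\frac{\hbar^{g-1}s^m}{n!\,m!}\sum_{j_1,\dots,j_n\geq0}\int_{\Mb_{g,n+m}}\Omega_{g,n+m}^{(1^n,0^m)}\prod_{i=1}^n\psi_i^{j_i}t_{j_i}
\]
is the generalised BGW tau function of \cite{MMS,Ale}. This is the only KdV tau function which equals $1$ at $t=0$ and satisfies
\begin{equation}\label{BGW}
\Big(\frac{\partial}{\partial t_0}-\sum_{j\geq0}(2j+1)t_j\frac{\partial}{\partial t_j}\Big)\log Z^\Omega=\frac{s^2}{2\hbar}+\frac18 .
\end{equation}
The case $s=0$ was conjectured in \cite{NorNew} and proven in \cite{CGG}.

Their theorem concerns one Chern class of one bundle, with no $\psi$ classes at Ramond points. Here we treat all Chern classes and all $\psi$ classes, for $r$th roots of every power of the log canonical bundle. The KdV hierarchy is replaced by the 2D Toda hierarchy, and $s$ becomes the position on the Toda lattice.

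Fix integers $r\geq1$ and $k\in\bz$, and a number $\lambda\neq0$. Write $\chi=2g-2+n$ and, for $a\in\bz^n$, $|a|=\sum a_i$. Let $\Mb_{g,a}$ be the moduli space of stable curves $(C,q_1,\dots,q_n)$ with a root
\[
L^{\otimes r}\cong(\omega_C^{\log})^{-k}\big(-\textstyle\sum a_iq_i\big).
\]
It is empty unless $r$ divides $k\chi+|a|$, and then the map $\varrho:\Mb_{g,a}\to\Mb_{g,n}$ has degree $r^{2g-1}$. If $\pi$ is the universal curve, $E=-R\pi_*L$ has virtual rank $\rk=g-1+(k\chi+|a|)/r$. We normalise the Chiodo class \cite{Chi} by
\begin{equation}\label{Omega}
\Omega_{g,n}(a)=r^{1-g}\lambda^{\rk}\sum_{i\geq0}(r/\lambda)^i\varrho_*c_i(E),\qquad \la a_1,\dots,a_n\ra_g=\int_{\Mb_{g,n}}\Omega_{g,n}(a).
\end{equation}
Introduce a variable $p_a$ for every integer $a$, write $\partial_a=\partial/\partial p_a$, and set
\[
Z(p)=\exp F,\qquad F=\sum_{n\geq1,\ \chi>0}\frac{\ep^{\chi}}{n!}\sum_{a\in\bz^n}\la a_1,\dots,a_n\ra_g\,p_{a_1}\cdots p_{a_n}.
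\]
The variable $p_0$ counts Ramond points. The $\psi$ classes are present through the relation
\begin{equation}\label{shift}
\Omega_{g,n}(\dots,a_i+r,\dots)=(\lambda+a_i\psi_i)\,\Omega_{g,n}(\dots,a_i,\dots).
\end{equation}
Indeed, by \eqref{shift}, a triangular change of variables turns the restriction of $Z$ to $p_1,p_2,\dots$ into the full descendant potential of the classes with $0\leq a_i<r$.

Define constant vector fields $S_a$, $a\in\bz$, by $S_0=\dots=S_{r-1}=0$ and $S_{a+r}=\lambda S_a+a\partial_a$.

\begin{theorem}\label{thToda}
For all $r\geq1$ and $k\in\bz$, the function $e^{\sum_{a>0}p_ap_{-a}/a}Z(p)$ is a tau function of the 2D Toda hierarchy, with times $p_a/a$ for $a\neq0$ and lattice variable $p_0$. Moreover
\begin{align}
\partial_rF&=\lambda\,\partial_0F,\label{red}\\
\ep^{-1}\partial_{-k}F&=\sum_ap_aS_aF+\frac12\sum_{a+b\in r\bz}\lambda^{\frac{a+b}r-1}p_ap_b-\frac1{24\lambda}.\label{string}
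\end{align}
These three properties determine $F$ among all series $\sum_{j\geq1}\ep^jF_j(p)$ in which each $F_j$ has bounded degree and no constant term.
\end{theorem}

To describe the solution, let
\begin{equation}\label{curve}
x(w)=\frac{w^r}r-\lambda\log w,\qquad dy=w^{-k-1}dw,
\end{equation}
and define
\begin{equation}\label{defD}
\cd f(z)=\sqrt{\frac{x'(z)}{-2\pi\ep}}\int f(w)\sqrt{y'(w)}\,\exp\Big(\frac1\ep\int_z^w\big(x-x(z)\big)dy\Big)dw .
\end{equation}
The integral stands for its formal expansion at the saddle point $w=z$, so $\cd=1+O(\ep)$ is a series of differential operators. Let $Z_N(p_1,p_2,\dots)$ be the restriction of $Z$ to $p_0=N$ and $p_{-1}=p_{-2}=\dots=0$, divided by its value at $p_1=p_2=\dots=0$.

\begin{theorem}\label{thdet}
For each $\nu\in\bc$ there is a unique $f_\nu\in\bc[z,z^{-1}][[\ep]]$ such that, with $\Phi_\nu=\cd(z^\nu f_\nu)$, the series $z^{-\nu}\Phi_\nu$ is regular at $z=0$ and equals $1$ at $z=\infty$. For all $N\in\bc$ and $M\geq1$,
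\begin{equation}\label{det}
Z_N\Big|_{p_a=-\sum_{i=1}^Mz_i^{-a}}=\frac{\det\big(\Phi_{N+j-1}(z_i)\big)_{i,j=1}^M}{\det\big(z_i^{N+j-1}\big)_{i,j=1}^M}.
\end{equation}
If $0\leq k<r$, then $f_\nu=1$ and the coefficients of $Z_N$ are polynomial in $\lambda$. At $\lambda=0$, where only the top Chern class survives, $Z_N$ is a tau function of the $r$-KdV hierarchy for every $N$. If also $k>0$, it satisfies
\begin{equation}\label{hom}
\Big(\ep^{-1}\partial_{r-k}+\frac k{r-k}\sum_{a>0}ap_a\partial_a\Big)\log Z_N\big|_{\lambda=0}=\frac{N^2}2-\frac{kr+1}{24}.
\end{equation}
\end{theorem}

The range $0\leq k<r$ is the natural one for the top Chern class. For $k<0$ the class $E$ is in general not a bundle, and for $k\geq r$ we have $Z_N|_{\lambda=0}=1$ for dimension reasons.

The theorem of Alexandrov and Norbury is the case $(r,k,\lambda)=(2,1,0)$. There $\Omega_{g,n}(\sigma)=(-1)^{\rk}\Omega^\sigma_{g,n}$, and \eqref{shift} gives $Z_N=Z^\Omega$ for
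\[
\hbar=\ep^2,\qquad s^2=-\ep^2N^2,\qquad t_j=-\ep\,(2j-1)!!\,p_{2j+1}.
\]
Equation \eqref{hom} becomes \eqref{BGW}. Our proof does not use their theorem. More generally, for $k=1$ and $r\geq2$, \eqref{det} is the eigenvalue form of the normalised formal integral over $M\times M$ matrices
\[
\int\frac{dY}{(\det Y)^{N+M}}\exp\frac1\ep\operatorname{tr}\Big(XY+\frac{Y^{1-r}}{r(r-1)}-\lambda Y(\log Y-1)\Big),\qquad X=\operatorname{diag}\big(x(z_i)\big).
\]
Thus the lower Chern classes add a term $Y\log Y$ to the generalised BGW model.

Now let $r$ be even, and let $k$ and all $a_i$ be odd. Then
\begin{equation}\label{thetachar}
L^{r/2}\otimes\omega_C^{(k+1)/2}\big(\textstyle\sum\frac{a_i+k}2q_i\big)
\end{equation}
is a theta characteristic, and its parity splits $\la a\ra_g$ as $\la a\ra_g^{\rm even}+\la a\ra_g^{\rm odd}$. The same tau function, at $p_0=\frac12$, separates the two parts.

\begin{theorem}\label{thpar}
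For $r$ even, $k$ odd, $n\geq1$, $\chi>0$ and odd integers $a_1,\dots,a_n$,
\[
2^g\big(\la a\ra_g^{\rm even}-\la a\ra_g^{\rm odd}\big)=\sum_{m=0}^g\frac{\la a_1,\dots,a_n,0^{2m}\ra_{g-m}}{2^{2m}(2m)!}.
\]
\end{theorem}

For $(r,k,\lambda)=(2,1,0)$ and positive $a_i$ the right side vanishes. That special case goes back to Stanford and Witten \cite{SW} and is proven by Eberhardt in \cite[Proposition B.1]{Ebe}.

Several other parts of this picture were known. At $\lambda=0$, the $r$-KdV property was proven for $k=1$ and any $N$ by Guo, Ji and Zhang \cite{GJZ}, and for $N=0$ and $0<k<r$ by Bouchard, Chidambaram, Giacchetto and Shadrin \cite{BCGS}. A related KdV tau function for Masur-Veech volumes appears in \cite{MV}. For $k=0$ one has Hurwitz-Hodge integrals, whose integrability is studied in \cite{Kaz,Bur,PJoh}. The reduction \eqref{red} gives the generalised intermediate long wave hierarchy of \cite{Tak}.

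The relation of Chiodo classes to topological recursion on \eqref{curve} is due to Lewa\'nski, Popolitov, Shadrin and Zvonkine \cite{LPSZ}; see also \cite{Gia}. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved that topological recursion on any rational curve is KP integrable, and applied this to Chiodo classes \cite{ABDKS3}. Their theorem covers the KP equations at $N=0$. Integrals of type \eqref{defD}, and formulae for the correlators, appear in their work on the $x$-$y$ swap \cite{ABDKS1,ABDKS2}. Multi-component KP equations for general spectral curves are conjectured in \cite{GJZ}.

What we add is the identification of the twists $a\in\bz$ with the Toda times and of the Ramond parameter with the lattice variable, together with the uniqueness statement, the dependence on $N$ in Theorem~\ref{thdet}, and Theorem~\ref{thpar}. Once this identification is made, the Toda equations could also be extracted from \cite{ABDKS3}. We give a direct argument, because it also finds the solution and applies to the parity-weighted classes.

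Section~\ref{secint} proves \eqref{red} and \eqref{string}, and writes the integrals as residues on the curve \eqref{curve}. Section~\ref{secinteg} deduces the three theorems from one regularity property of wave functions, Proposition~\ref{regular}, and applies them to super volumes. Section~\ref{seccalc} contains examples.

\section{Intersection numbers on moduli spaces of roots}\label{secint}

\subsection{Chern classes}

Let $\sB_m$ be the Bernoulli polynomials, and put
\[
G_a(u)=\exp\sum_{m\geq1}\alpha_{a,m}u^m,\qquad\alpha_{a,m}=\frac{(-1)^{m-1}\sB_{m+1}(a/r)}{m(m+1)}\Big(\frac r\lambda\Big)^m .
\]
A \emph{weighting} of a stable graph $\Gamma$ assigns $b(h)\in\{0,\dots,r-1\}$ to each half-edge. We require, modulo $r$, that $b\equiv a_i$ on the $i$th leg, that $b(h)+b(h')\equiv0$ on each edge, and that $k\chi(v)+\sum_{h\in v}b(h)\equiv0$ at each vertex. Chiodo's formula \cite{Chi}, in the form of \cite[Corollary 4]{JPPZ} and \cite{GLN}, reads
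\begin{multline}\label{graph}
\Omega_{g,n}(a)=\lambda^{\rk}\sum_{\Gamma,b}\frac{r^{g-h^1(\Gamma)}}{|\Aut\Gamma|}\,\iota_{\Gamma*}\Big[\prod_ve^{-\sum_m\alpha_{-k,m}\kappa_m(v)}\prod_{i=1}^nG_{a_i}(\psi_i)\\
\times\prod_{(h,h')}\frac{1-G_{b(h)}(\psi_h)G_{b(h')}(\psi_{h'})}{\psi_h+\psi_{h'}}\Big],
\end{multline}
where $\iota_\Gamma:\Mb_\Gamma\to\Mb_{g,n}$ is the gluing map. Since $G_{a+r}=(1+au/\lambda)G_a$, this gives \eqref{shift}. It also gives
\begin{equation}\label{init}
\la a,b,c\ra_0=\lambda^{\frac{a+b+c+k}r-1},\qquad\la a\ra_1=\lambda^{\frac{a+k}r-1}\,\frac{(a+k)(a-k-r)-2}{48}
\end{equation}
whenever the exponents are integers. Finally, by \cite[Theorem 4.1]{GLN},
\begin{equation}\label{pull}
\Omega_{g,n+1}(a,-k)=\pi^*\Omega_{g,n}(a)\qquad\text{if }0\leq a_i<r,
\end{equation}
where $\pi$ forgets the last point.

\begin{proposition}\label{linear}
The series $F$ satisfies \eqref{red} and \eqref{string}.
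\end{proposition}

\begin{proof}
Equation \eqref{red} is \eqref{shift} with $a_i=0$. For \eqref{string}, let $\bar a_i\in\{0,\dots,r-1\}$ be the residue of $a_i$. By \eqref{shift},
\[
\Omega_{g,n}(a)=\Omega_{g,n}(\bar a)\prod\gamma_{a_i}(\psi_i),\qquad\gamma_0=\dots=\gamma_{r-1}=1,\quad\gamma_{a+r}(u)=(\lambda+au)\gamma_a(u).
\]
By \eqref{pull} and the usual string equation, inserting $-k$ produces a sum over $i$ in which $\gamma_{a_i}$ is replaced by $\tilde\gamma_{a_i}=(\gamma_{a_i}(u)-\gamma_{a_i}(0))/u$. We have $\tilde\gamma_0=\dots=\tilde\gamma_{r-1}=0$ and $\tilde\gamma_{a+r}=\lambda\tilde\gamma_a+a\gamma_a$, which is the recursion defining $S_a$. The two cases where the point cannot be forgotten are $\la a,b,-k\ra_0$ and $\la-k\ra_1$. By \eqref{init} they give the last two terms of \eqref{string}.
\end{proof}

\subsection{Parity}

Let $r$ be even, and $k$ and all $a_i$ odd. The parity of \eqref{thetachar} is locally constant on $\Mb_{g,a}$ \cite{Cor}. The following computation is that of \cite{GKL}.

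\begin{lemma}\label{signed}
The even part of $\Omega_{g,n}(a)$ minus its odd part is obtained from \eqref{graph} by keeping only the weightings with all $b(h)$ odd, and multiplying their terms by $2^{h^1(\Gamma)-g}$.
\end{lemma}

\begin{proof}
Formula \eqref{graph} is the push-forward of a sum over the strata $(\Gamma,b)$ of $\Mb_{g,a}$, with decorations pulled back from $\Mb_\Gamma$ \cite[Proposition 4]{JPPZ}. So each term is multiplied by the average of the sign over the roots of type $b$ on a curve $C$ with dual graph $\Gamma$. These roots form a torsor over $\operatorname{Pic}(C)[r]$, which surjects onto $\operatorname{Pic}(C)[2]$. We therefore average over the theta characteristics which are locally free exactly at the nodes of even weight.

Every vertex has an even number of even half-edges, so the even edges form cycles. If there is such an edge, changing the sign of the gluing at its node reverses the parity \cite{Har,Cor}, and the average is $0$. If there is none, the parity is additive over the normalised components. The average is then $\prod_v2^{-g(v)}=2^{h^1(\Gamma)-g}$.
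\end{proof}

\subsection{Relation with topological recursion}

Let $\cp=\{w:w^r=\lambda\}$ be the set of zeros of $dx$, and let $w\mapsto w^*$ be the local involution preserving $x$. We use two spectral curves. Each consists of the functions \eqref{curve}, a set $\cq\subset\cp$, and the bidifferential $B=d_wd_{w'}\log\se(w,w')$.
\begin{enumerate}
\item[(I)] $\cq=\cp$ and $\se=w-w'$.
\item[(II)] For $r$ even and $k$ odd, $\cq$ contains one point from each pair $\pm P\in\cp$, and $\se=(w-w')/(w+w')$.
\end{enumerate}
When the two must be distinguished, objects attached to (II) carry a superscript $-$.

Put $\omega_{0,1}=-y\,dx$ and $\omega_{0,2}=B$. Topological recursion \cite{EO}, with residues taken on $\cq$ and kernel
\[
\frac{\int_{w^*}^wB(w_1,\cdot)}{2\big(\omega_{0,1}(w)-\omega_{0,1}(w^*)\big)},
\]
defines symmetric residueless differentials $\omega_{g,n}$ for $\chi>0$. They satisfy the loop equations \cite{BEO}: at each $P\in\cq$, both $\omega_{g,n+1}(u,w_I)+\omega_{g,n+1}(u^*,w_I)$ and
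\begin{equation}\label{loop}
\frac1{dx(u)}\Big(\omega_{g-1,n+2}(u,u^*,w_I)+\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(u,w_{I_1})\,\omega_{g_2,|I_2|+1}(u^*,w_{I_2})\Big)
\end{equation}
are holomorphic in $u$. For $\chi>0$ and germs $\varphi_i$ of holomorphic functions along $\cq$, put
\[
\omega_{g,n}[d\varphi_1,\dots,d\varphi_n]=\sum_{P_i\in\cq}\Res_{w_1=P_1}\cdots\Res_{w_n=P_n}\varphi_1(w_1)\cdots\varphi_n(w_n)\,\omega_{g,n}.
\]
By the projection property of the recursion, pairing an argument with $B(\cdot,u)$ evaluates it at $u$.

Near $P$ write $x=x(P)+\frac12\zeta^2$, where $\zeta=\sqrt{r\lambda}\log(w/P)+\cdots$. For a meromorphic germ $\theta=\sum c_j\zeta^jd\zeta$ set
\[
\hat\theta^P(u)=\sum_m(2m-1)!!\,c_{2m}u^m,
\]
with $(2m+1)!!=(2m+1)(2m-1)!!$ for all $m\in\bz$. Write $\widehat{dy}^P=h_P\exp(-\sum_{m\geq1}t_{P,m}u^m)$. Let $\hat B^{PP'}(u,u')$ be the transform in both variables of $B-\delta_{PP'}d\zeta d\zeta'/(\zeta-\zeta')^2$. Eynard's formula \cite{Eyn,DOSS}, valid for any local spectral curve with simple ramification points at which $dy\neq0$, states that
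\begin{multline}\label{eynard}
\omega_{g,n}[d\varphi_1,\dots,d\varphi_n]=\sum_\Gamma\sum_{P:V(\Gamma)\to\cq}\frac1{|\Aut\Gamma|}\int_{\Mb_\Gamma}\prod_vh_{P(v)}^{-\chi(v)}e^{\sum_mt_{P(v),m}\kappa_m(v)}\\
\times\prod_i\widehat{d\varphi_i}^{P(i)}(\psi_i)\prod_{(h,h')}\hat B^{P(h)P(h')}(\psi_h,\psi_{h'}).
\end{multline}
Here legs and half-edges take the label of their vertex.

The next proposition adapts the computation of \cite{LPSZ}. It says that the twist $a$ corresponds to the form
\[
\theta_a=w^{a-1}dw
\]
for every integer $a$. In particular a Ramond point corresponds to $dw/w$.

\begin{proposition}\label{dict}
For the curve {\rm(I)}, $\omega_{g,n}[\theta_{a_1},\dots,\theta_{a_n}]=\la a\ra_g$. For the curve {\rm(II)} and odd $a_i$,
\[
\omega^-_{g,n}[\theta_{a_1},\dots,\theta_{a_n}]=2^{g-1}\big(\la a\ra_g^{\rm even}-\la a\ra_g^{\rm odd}\big).
\]
\end{proposition}

\begin{proof}
The series $\hat\theta_a^P$ is the saddle point expansion of $(2\pi u)^{-1/2}\int e^{-\zeta^2/2u}\theta_a$. Up to an elementary factor this is Euler's integral for $\Gamma(\frac\lambda{ru}+\frac ar)$, and Stirling's series gives
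\begin{equation}\label{leg}
\hat\theta_a^P(u)=\frac{P^a}{\sqrt{r\lambda}}\,G_a(u).
\end{equation}
The operator $\cl\theta=d(\theta/dx)$ acts on transforms as multiplication by $u^{-1}$. For (I),
\[
(\cl+\cl')B=d_wd_{w'}\frac{x'(w)^{-1}-x'(w')^{-1}}{w-w'}=-\cl\cl'\Big(\lambda\,\theta_0\otimes\theta_0+\sum_{b=1}^{r-1}\theta_b\otimes\theta_{r-b}\Big).
\]
In the same way $\cl+\cl'$ sends $d\zeta d\zeta'/(\zeta-\zeta')^2$ to $-\cl\cl'(d\zeta d\zeta')$. Subtract these and transform. Using \eqref{leg}, $G_r=G_0$ and $\delta_{PP'}=\frac1r\sum_b(P/P')^b$, we get
\begin{equation}\label{edge}
\hat B^{PP'}(u,u')=\frac1r\sum_{b=0}^{r-1}(P/P')^b\,\frac{1-G_b(u)G_{r-b}(u')}{u+u'}.
\end{equation}

Insert \eqref{leg}, \eqref{edge} and $dy=\theta_{-k}$ in \eqref{eynard}. The label of a vertex occurs to the power $e(v)=k\chi(v)+\sum a_i+\sum\pm b$, summed over its legs and half-edges. The sum over this label is $r\lambda^{e(v)/r}$ if $r$ divides $e(v)$, and $0$ otherwise. This imposes the condition on weightings. Since $\sum_ve(v)=k\chi+|a|$, the total constant is
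\[
r^{1-h^1(\Gamma)}(r\lambda)^{(\chi-n)/2}\lambda^{(k\chi+|a|)/r}=r^{g-h^1(\Gamma)}\lambda^{\rk},
\]
and we obtain the integral of \eqref{graph}.

For (II) the edge term is $\hat B^{PP'}-\hat B^{P,-P'}$, which is twice the part of \eqref{edge} with $b$ odd. Each $e(v)$ is now even, so the sum over $\cq$ is half the sum over $\cp$. Thus only odd weightings occur, with an extra factor $2^{h^1(\Gamma)-1}$. Lemma~\ref{signed} completes the proof.
\end{proof}

\section{Integrable structure}\label{secinteg}

\subsection{Conjugation by the operator $\cd$}\label{secD}

This subsection and the next are local near a point $P\in\cq$. They use only that $dx$ has a simple zero at each point of $\cq$, and that $y$ is holomorphic there with $dy\neq0$.

The coefficients of $\cd=\cd_\ep$ are differential operators, meromorphic at $P$. Put $\nabla_xf=(x')^{-1/2}\big((x')^{-1/2}f\big)'$, and define $\nabla_y$ in the same way. Both are skew-adjoint, and $\nabla_y$ is holomorphic at $P$.

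\begin{lemma}\label{conj}
\
\begin{enumerate}
\item $\cd^{-1}(y-\ep\nabla_x)\cd=y$ and $\cd^{-1}x\,\cd=x+\ep\nabla_y$.
\item If $h$ is holomorphic at $x(P)$, then $\cd^{-1}h(x)\cd$ is a series of differential operators holomorphic at $P$. It has the form $h(x)+\ep\big(h'(x)\nabla_y+h_1\big)+O(\ep^2)$ with $h_1$ a function.
\item If $f_1,f_2$ are series in $\ep$ holomorphic at $P$, then $\Res_{z=P}(\cd_\ep f_1)(\cd_{-\ep}f_2)\,dz=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two identities in (1) follow from \eqref{defD} by differentiating in $z$ and by integrating by parts in $w$. Both operations commute with the formal expansion.

For polynomial $h$, (2) follows from (1). In general, each coefficient of $\cd^{-1}h(x)\cd$ is a finite sum $\sum_lh^{(l)}(x)T_l$ with operators $T_l$ independent of $h$. Taking $h=1,x,x^2,\dots$ in turn determines the $T_l$ and shows that they are holomorphic.

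By (1) and its transpose, $\cd_{-\ep}^t\cd_\ep$ commutes with $y$, so it is multiplication by a function. It also commutes with $x+\ep\nabla_y$, so this function is constant. This gives (3).
\end{proof}

\begin{definition}
A series $f=\sum_{j\geq0}\ep^jf_j$ of meromorphic germs is \emph{admissible} at $P$ if all coefficients of $\cd^{-1}f$ are holomorphic at $P$.
\end{definition}

The lowest non-zero coefficient of an admissible series is holomorphic. The admissible series form a local version of the space of Kac and Schwarz \cite{KS}.

\subsection{Wave functions}\label{secwave}

Consider either spectral curve. For a germ $\theta$ of a holomorphic form along $\cq$, put
\[
F[\theta]=\sum_{n\geq1,\ \chi>0}\frac{\ep^\chi}{n!}\,\omega_{g,n}[\theta,\dots,\theta],\qquad Z[\theta]=\exp F[\theta].
\]
Each coefficient of $Z[\theta]$ is a polynomial in finitely many Taylor coefficients of $\theta$, and
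\begin{equation}\label{flip}
Z[-\theta]=Z[\theta]\big|_{\ep\to-\ep}.
\end{equation}
Let $\eta_z=d_w\log\se(w,z)$. Let $\cR$ be the ring of rational functions with poles only in $\cp$, and so regular at $0$ and $\infty$. As a function of $z$, $Z[\theta+\eta_z]$ lies in $\cR[[\ep]]$ and equals $Z[\theta]$ at infinity. Define the wave function
\[
\Psi(z;\varphi)=\mathsf m(z)\,e^{\varphi(z)}Z[d\varphi+\eta_z],
\]
where $\mathsf m=1$ for (I) and $\mathsf m=z^{-1/2}$ for (II).

\begin{proposition}\label{regular}
For every holomorphic germ $\varphi$ along $\cq$, the series $\Psi(z;\varphi)$ is admissible at every $P\in\cq$.
\end{proposition}

\begin{proof}
We first turn the loop equations into a second order equation for $\Psi$, as in the theory of quantum curves \cite{BE,EGF}. We then show that this equation forbids poles of $\cd^{-1}\Psi$.

\emph{Step 1.} Let $\delta_u$ be the derivative with respect to $\theta$ in the direction $B(\cdot,u)$. Put
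\begin{gather*}
J(u)=-\ep^{-1}y\,dx(u)+\theta(u)+\delta_uF[\theta],\qquad H(u,v)=B(u,v)+\delta_u\delta_vF[\theta],\\
Q(u)=\big(J(u)J(u^*)+H(u,u^*)\big)/dx(u).
\end{gather*}
Multiply the loop equations by a primitive of $\theta$ in each $w_i$, and integrate $w_i$ over small circles about $\cq$, with $u$ inside. This turns $B(u,w_i)$ into $\theta(u)$. Summing over $g$ and $n$ shows that $J(u)+J(u^*)$ and $Q(u)$ are holomorphic at $P$.

\emph{Step 2.} Let $\gamma$ be a small circle $|\zeta|={\rm const}$ about $P$. Take $\theta=d\varphi+\eta_z$ with $z\neq P$ inside $\gamma$. Inside $\gamma$, the form $J(u)$ has poles only at $P$ and $z$, and $H(u,u^*)$ only at $P$. Since $d_z\eta_z=B(\cdot,z)$, we have $d_zJ(v)=H(z,v)$ and
\[
J(u)=\Big(\frac1{u-z}+\frac{\Psi'(z)}{\Psi(z)}-\frac{y(z)x'(z)}\ep+O(u-z)\Big)du .
\]
In case (II), the factor $\mathsf m$ accounts for the term $-du/(u+z)$ of $\eta_z(u)$. Put $\nabla=\nabla_x-y/\ep$. For any $A(u)$ holomorphic at $z$ it follows that
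\begin{equation}\label{resz}
\Res_{u=z}\frac{A(u)J(u)\Psi(z)}{x(u)-x(z)}=A(z)\nabla\Psi+\frac{A'(z)}{x'(z)}\Psi .
\end{equation}
Now let $A(u,z)=J(u^*)/dx(u)$, and consider
\[
I_1=\frac1{2\pi i}\oint_\gamma\frac{J(u)\Psi(z)}{x(u)-x(z)},\qquad I_2=\frac1{4\pi i}\oint_\gamma\frac{Q(u)\Psi(z)}{x(u)-x(z)}.
\]
By Step 1, neither integrand has a residue at $P$. The residues at $z$ and $z^*$ give $I_1=\nabla\Psi+A(z,z)\Psi$.

In $I_2$ the residues at $z$ and $z^*$ are equal. At $z$, the term $J(u)J(u^*)$ is evaluated by \eqref{resz}, and the term $H(u,u^*)$ contributes $x'(z)^{-1}\partial_zA(u,z)|_{u=z}\Psi$. Hence $I_2=\nabla\big(A(z,z)\Psi\big)$, and
\begin{equation}\label{ode}
\nabla^2\Psi-\nabla I_1+I_2=0.
\end{equation}

\emph{Step 3.} Suppose the proposition fails at $P$. Let $j$ be the least integer such that, for some $\varphi$, the coefficient of $\ep^j$ in $\cd^{-1}\Psi$ has a pole at $P$. The order of this pole is bounded independently of $\varphi$. Let $\mu\geq1$ be its maximum.

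Let $\ca$ be the set of series $f$ such that $\cd^{-1}f$ is holomorphic below order $\ep^j$ and has a pole of order at most $\mu$ at order $\ep^j$. This is a $\bc[[\ep]]$-module containing all wave functions. By Lemma~\ref{conj}, it is stable under $Y=y-\ep\nabla_x=-\ep\nabla$ and under multiplication by holomorphic functions of $x$. In a family with bounded pole orders at each power of $\ep$, membership of $\ca$ is a finite set of linear conditions on Laurent coefficients. It is therefore preserved by differentiating and integrating in parameters.

For $u\in\gamma$ we have
\[
\big(J(u)+\ep^{-1}y\,dx(u)\big)\Psi=\big(d\varphi(u)+\partial_t\big)\Psi\big(z;\varphi+t\,d_u\log\se(u,\cdot)\big)\Big|_{t=0}\in\ca .
\]
Applying this operation at both $u$ and $u^*$ shows that $\ep^2Q(u)\Psi-y(u)y(u^*)dx(u)\Psi$ lies in $\ep\ca$. Define holomorphic functions by $e_1(x(z))=y(z)+y(z^*)$ and $e_2(x(z))=y(z)y(z^*)$. Then
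\[
\ep I_1+e_1(x)\Psi\in\ep\ca,\qquad\ep^2I_2-e_2(x)\Psi\in\ep\ca,
\]
and \eqref{ode} gives
\begin{equation}\label{qc}
\big(Y^2-Ye_1(x)+e_2(x)\big)\Psi\in\ep\ca .
\end{equation}
Since $y^2-ye_1+e_2=0$, Lemma~\ref{conj} gives
\[
\cd^{-1}\big(Y^2-Ye_1(x)+e_2(x)\big)\cd=\ep(c\,\nabla_y+c_1)+O(\ep^2).
\]
Here all coefficients are holomorphic, $c_1$ is a function, and
\[
c=e_2'(x)-ye_1'(x)=-\big(y(z)-y(z^*)\big)\frac{dy}{dx}
\]
is non-zero at $P$. Choose $\varphi$ attaining $\mu$, and apply $\cd^{-1}$ to \eqref{qc}. At order $\ep^{j+1}$ the left side has a pole of order $\mu+1$, while the right side allows order at most $\mu$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thToda}}

Let $\xi(p,z)=\sum_{a\neq0}p_az^a/a$. Let $[z]_+$ be the sequence with entries $z^{-a}$ for $a>0$, and $[z]_-$ the sequence with entries $z^{-a}$ for $a\leq0$, all other entries being zero. Written in terms of $Z$, the bilinear identity of the 2D Toda hierarchy \cite{UT} for $e^{\sum_{a>0}p_ap_{-a}/a}Z$ is
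\begin{multline}\label{hirota}
[z^{-1}]\,z^{p_0-p_0'}e^{\xi(p-p',z)}\Big(Z(p-[z]_+)Z(p'+[z]_+)\\-Z(p+[z]_-)Z(p'-[z]_-)\Big)=0
\end{multline}
for $p_0-p_0'\in\bz$. Here $[z^{-1}]$ extracts a coefficient, and the identity is read as one of formal series in $\ep$ and in $p_a,p_a'$ for $a\neq0$.

For uniqueness we need its linearisation.

\begin{lemma}\label{tangent}
Let $F$ and $\tilde F$ be series of the form allowed in Theorem~\ref{thToda} whose exponentials satisfy \eqref{hirota}. Suppose that $\tilde F-F=\ep^mG+O(\ep^{m+1})$, where $G$ has degree $n\geq2$. Then the constant $\partial_{a_1}\cdots\partial_{a_n}G$ depends only on $a_1+\dots+a_n$.
\end{lemma}

\begin{proof}
Put $p=\bar p+v$ and $p'=\bar p-v$, with $v_0=l/2$ and $l\in\bz$. Subtract the two bilinear identities, take the coefficient of $\ep^m$, and keep the part of degree $n-2$ in $\bar p$. Let $Q=(Q_{ab})$ be the Hessian at $\bar p$ of the top degree part of $G$. Taylor's formula gives
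\[
[z^{-1}]\,z^le^{2\xi(v,z)}\sum_b\Big(\Delta_b-2\sum_aQ_{ab}v_a\Big)z^{-b}=0,
\]
where $\sum\Delta_bz^{-b}=Q([z]_+,[z]_+)-Q([z]_-,[z]_-)$. Setting $v_a=0$ for all $a\neq0$ gives $\Delta_{l+1}=lQ_{0,l+1}$ for every $l$. The coefficient of $v_a$ then gives
\[
Q_{a,l+1}=\tfrac1a\big(\Delta_{a+l+1}-lQ_{0,a+l+1}\big)=Q_{0,a+l+1}.
\]
So $Q_{ab}=Q_{0,a+b}$ for all $a,b$, and the claim follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thToda}]
Use the curve (I). For finitely supported $p$, let $\varphi=p_0\log w+\xi(p,w)$, and define $\varphi'$ from $p'$ in the same way. Then $d\varphi=\sum p_a\theta_a$, so $Z[d\varphi]=Z(p)$ by Proposition~\ref{dict}. By \eqref{flip}, the product of $\Psi(z;\varphi)$ and $\Psi(z;-\varphi')|_{\ep\to-\ep}$ is
\[
z^{p_0-p_0'}e^{\xi(p-p',z)}Z[d\varphi+\eta_z]\,Z[d\varphi'-\eta_z].
\]
By Proposition~\ref{regular} and Lemma~\ref{conj}(3), it has no residue at any point of $\cp$. Each of its Taylor coefficients in $\ep$ and in $p_a,p_a'$ for $a\neq0$ is rational in $z$, with poles in $\cp\cup\{0,\infty\}$. So the residues at $0$ and $\infty$ sum to zero. Since
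\begin{equation}\label{miwa}
\eta_z=-\sum_{a>0}z^{-a}\theta_a\quad(z\to\infty),\qquad\eta_z=\sum_{a\leq0}z^{-a}\theta_a\quad(z\to0),
\end{equation}
this is \eqref{hirota}. Equations \eqref{red} and \eqref{string} are Proposition~\ref{linear}.

Suppose that $\tilde F=F+\ep^mG+\ep^{m+1}G'+\cdots$ is another solution, with $G\neq0$. By \eqref{string},
\[
\partial_{-k}G=0,\qquad\partial_{-k}G'=\sum_ap_aS_aG.
\]
If $G$ had degree $n\geq2$, the first equation and Lemma~\ref{tangent} would make all its $n$th derivatives vanish. So $G=\sum c_ap_a$.

Adding a linear function to $\log Z$ preserves \eqref{hirota}. We may therefore apply Lemma~\ref{tangent} to $\tilde F-\ep^mG$, that is, to $G'$. As $\partial_{-k}G'$ is linear, $G'$ has degree at most two, and $\partial_a\partial_bG'=q(a+b)$ for some function $q$. Now $q(a-k)=S_aG$, while \eqref{red} gives $q(b+r)=\lambda q(b)$. Hence
\[
ac_a=(S_{a+r}-\lambda S_a)G=0 .
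\]
So $c_a=0$ for $a\neq0$, and $\lambda c_0=c_r=0$ by \eqref{red}. This contradicts $G\neq0$.
\end{proof}

No other multiplicative class can replace the total Chern class in Theorem~\ref{thToda}.

\begin{proposition}
Replace $\sum(r/\lambda)^ic_i$ in \eqref{Omega} by $\mathbf c=\exp\sum_{m\geq1}u_m\operatorname{ch}_m$. If the resulting series satisfies \eqref{hirota}, then $\mathbf c=\sum(r/\lambda)^ic_i$.
\end{proposition}

\begin{proof}
Restrict to $p_1,p_2,\dots$. The genus zero part $F^{(0)}$ of a solution satisfies the dispersionless Hirota equation \cite{TT}
\[
e^{D(z)D(z')F^{(0)}}=1-\frac{\big(D(z)-D(z')\big)\partial_1F^{(0)}}{z-z'},\qquad D(z)=\sum_{a>0}z^{-a}\partial_a .
\]
It starts with cubic terms. So the lowest degree part $G$ of the difference of two such series satisfies $\partial_a\partial_bG=\partial_1\partial_{a+b-1}G$.

If the two classes first differ in the coefficient of $\operatorname{ch}_m$, then $\int_{\Mb_{0,a}}\operatorname{ch}_m(E)$ depends only on $|a|$, for $a\in\bz_{>0}^{m+3}$. But raising $a_i$ by $r$ adds $(a_i\psi_i/r)^m/m!$ to $\operatorname{ch}_m(E)$. Raising $a_1$ and raising $a_2$ therefore give different integrals when $a_1\neq a_2$.
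\end{proof}

\subsection{Proof of Theorem~\ref{thdet}}

Substituting $w=ze^v$ in \eqref{defD} gives
\begin{equation}\label{Dlog}
\begin{gathered}
\cd f(z)=\sqrt{\frac{z^r-\lambda}{-2\pi\ep z^k}}\int f(ze^v)\,e^{\frac{1-k}2v+\phi/\ep}\,dv,\\
\phi=z^{-k}\int_0^v\Big(z^r\frac{e^{rt}-1}r-\lambda t\Big)e^{-kt}dt .
\end{gathered}
\end{equation}
Here $\phi=z^{-k}(z^r-\lambda)(\frac12v^2+\cdots)$, and the omitted coefficients are polynomials in $z^r/(z^r-\lambda)$. So the coefficient of $\ep^j$ in $\cd$ has the form
\begin{equation}\label{shape}
\Big(\frac{z^k}{z^r-\lambda}\Big)^j\sum_lR_{j,l}\Big(\frac{z^r}{z^r-\lambda}\Big)(z\partial_z)^l
\end{equation}
with finitely many polynomials $R_{j,l}$.

\begin{proof}[Proof of Theorem~\ref{thdet}]
Use the curve (I), and put $\Phi_\nu=\Psi(z;\nu\log w)/Z[\nu\theta_0]$. Then $z^{-\nu}\Phi_\nu$ lies in $\cR[[\ep]]$ and equals $1$ at infinity. By \eqref{shape}, the coefficients of $f_\nu=z^{-\nu}\cd^{-1}\Phi_\nu$ are rational, with poles in $\cp\cup\{0,\infty\}$. Proposition~\ref{regular} excludes poles in $\cp$, so they are Laurent polynomials.

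The lowest coefficient of the difference of two choices of $f_\nu$ is a Laurent polynomial which is regular at $0$ and vanishes at $\infty$. Hence $f_\nu$ is unique. If $0\leq k<r$, then $z^k/(z^r-\lambda)$ is regular at $0$ and vanishes at $\infty$, so $f_\nu=1$ by \eqref{shape}.

Let $\Delta=\det(z_i^{N+j-1})$ and
\[
T=\Delta\cdot\frac{Z[N\theta_0+\eta_{z_1}+\dots+\eta_{z_M}]}{Z[N\theta_0]}-\det\big(\Phi_{N+j-1}(z_i)\big).
\]
As a function of $z_1$, the first term is a multiple of the wave function with $\varphi=N\log w+\sum_{i>1}\log(w-z_i)$. So $T$ is admissible on $\cp$ in each variable. Each coefficient of $T\prod z_i^{-N}$ is an antisymmetric rational function. In each variable its finite poles lie in $\cp$, and it has a pole of order less than $M$ at infinity.

If $T\neq0$, its lowest coefficient has no poles in $\cp$, so it is a non-zero constant multiple of $\Delta$. But $T/\Delta\to0$ as the $z_i$ tend to infinity one after another. Hence $T=0$, and \eqref{miwa} gives \eqref{det}.

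Now let $0\leq k<r$ and $a_i\geq0$. Unless $k=0$ and $a=0$, the bundle $L^{\otimes r}$ has no sections, and so neither has $L$. Then $E$ is a vector bundle, and $\Omega_{g,n}(a)$ is a polynomial in $\lambda$ with constant term $r^{1-g+\rk}\varrho_*c_{\rm top}(E)$. Terms with $a=0$ do not occur in $Z_N$, so we may set $\lambda=0$.

For $p_0=p_0'=N$ and vanishing negative times, \eqref{hirota} is the KP bilinear identity for $Z_N$. If $a_1$ is a positive multiple of $r$, then by \eqref{shift} the class $\Omega_{g,n}(a)$ is a polynomial multiple of $\lambda\,\Omega_{g,n}(0,a_2,\dots,a_n)$. It vanishes at $\lambda=0$ unless $k=0$ and $a_2=\dots=a_n=0$. So $\partial_{jr}\log Z_N|_{\lambda=0}$ is zero for $k>0$ and constant for $k=0$. This is the $r$-KdV reduction.

Finally let $0<k<r$ and $\lambda=0$. By \eqref{shift} and \eqref{pull}, inserting $r-k$ multiplies the pull-back of $\Omega_{g,n}(a)$ by $-k\psi_{n+1}$. The dilaton equation gives $\la a,r-k\ra_g=-k\chi\la a\ra_g$. For dimension reasons $\la a\ra_g$ vanishes unless $|a|=(r-k)\chi$. The remaining terms are $\la0,0,r-k\ra_0=1$ and $\la r-k\ra_1=-\frac{kr+1}{24}$, from \eqref{init}. Together these give \eqref{hom}.
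\end{proof}

For $k=r$, \eqref{shape} shows that $f_\nu$ is independent of $z$. For $k<0$ and $k>r$ we do not give $f_\nu$ in closed form. It is computed order by order in $\ep$ by cancelling principal parts at $0$ and $\infty$.

\subsection{Proof of Theorem~\ref{thpar}}

The argument follows the classical description of a BKP tau function as the square root of a KP tau function \cite{DJKM}.

\begin{proof}[Proof of Theorem~\ref{thpar}]
Let $\varphi=\sum_{a\ \rm odd}p_aw^a/a$ be a finite sum and let $\theta=d\varphi$. Write $\eta_z=dw/(w-z)$ and $\eta_z^-=\eta_z-\eta_{-z}$. Fix $z'\in\bc^*\setminus\cp$, and let $\tilde\varphi$ be either $\varphi$ or $\varphi-\log\frac{w-z'}{w+z'}$.

We claim that $\Psi^-(z;\tilde\varphi)$ is admissible on all of $\cp$. On $\cq$ this is Proposition~\ref{regular}. Since $e^{\tilde\varphi(-z)}=e^{-\tilde\varphi(z)}$ and $\eta^-_{-z}=-\eta_z^-$, equation \eqref{flip} shows that $\Psi^-(-z;\tilde\varphi)$ is a constant multiple of $\Psi^-(z;-\tilde\varphi)|_{\ep\to-\ep}$. The map $w\mapsto-w$ preserves $dx$ and changes the sign of $dy$, so it conjugates $\cd_\ep$ to $\cd_{-\ep}$. This proves the claim on $-\cq$.

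We use the following observation twice. If $\rho\in\cR[[\ep]]$ vanishes at infinity and $z^{-1/2}e^\varphi\rho$ is admissible on $\cp$, then $\rho=0$. Indeed, its lowest coefficient would have no poles and would vanish at infinity. Comparing $\Psi(z;\varphi-\frac12\log w)$ with $\Psi^-(z;\varphi)$, we first obtain
\begin{equation}\label{onept}
\frac{Z[\theta-\frac12\theta_0+\eta_z]}{Z[\theta-\frac12\theta_0]}=\frac{Z^-[\theta+\eta_z^-]}{Z^-[\theta]}.
\end{equation}
Next put
\[
K_\pm=\frac{Z[\theta\pm\frac12\theta_0+\eta_z-\eta_{z'}]}{Z[\theta\pm\frac12\theta_0]},\qquad K=\frac{Z^-[\theta+\eta_z^--\eta_{z'}^-]}{Z^-[\theta]},
\]
and
\[
\rho=\frac{zK_++z'K_--(z+z')K}{z-z'}.
\]
Each of the three terms of $z^{-1/2}e^\varphi\rho$ is a multiple of a wave function admissible on $\cp$. The numerator vanishes at $z=z'$, so $\rho\in\cR[[\ep]]$. Also $\rho(\infty)=K_+(\infty)-K(\infty)$. This is zero by \eqref{onept}, taken at $z'$ and with $(\theta,\ep)$ replaced by $(-\theta,-\ep)$. So $\rho=0$.

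Differentiating the numerator at $z=z'$ gives
\[
\delta_{z'}F[\theta+\tfrac12\theta_0]+\delta_{z'}F[\theta-\tfrac12\theta_0]=2\,\delta^-_{z'}F^-[\theta].
\]
Expand this at $z'=\infty$ and $z'=0$ using \eqref{miwa}. The expansion of $\eta^-_{z'}$ is twice the part of that of $\eta_{z'}$ with $a$ odd. Hence, for every odd $a$,
\[
\partial_aF[\theta+\tfrac12\theta_0]+\partial_aF[\theta-\tfrac12\theta_0]=4\,\partial_aF^-[\theta].
\]
A non-zero correlator has an even number of even entries, because $k\chi+|a|$ is even. So the two terms on the left are equal, and
\[
F[\theta+\tfrac12\theta_0]-F[\tfrac12\theta_0]=2F^-[\theta].
\]
By Proposition~\ref{dict}, comparing coefficients gives the theorem.
\end{proof}

\subsection{Super volumes}

For $0\leq a_i<r$ consider the polynomials
\[
V_{g,a}(L_1,\dots,L_n)=\int_{\Mb_{g,n}}\Omega_{g,n}(a)\exp\Big(2\pi^2\kappa_1+\frac12\sum_{i=1}^nL_i^2\psi_i\Big).
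\]
Their leading terms as $\lambda\to\infty$ are multiples of the Weil-Petersson volumes. For $(r,k,\lambda)=(2,1,0)$, with $L_i=0$ at Ramond points, they are up to sign the super volumes of \cite{NorSup,AN}. A spectral curve for that case was found by C.~Johnson \cite{CJoh1,CJoh2}. By \eqref{shift}, knowing all $V_{g,a}$ is equivalent to knowing the integrals of $\Omega_{g,n}(a)e^{2\pi^2\kappa_1}$ for all $a\in\bz^n$.

\begin{proposition}
The bilinear identity \eqref{hirota} and Theorem~\ref{thpar} remain true when $\Omega_{g,n}(a)$ is replaced by $\Omega_{g,n}(a)e^{2\pi^2\kappa_1}$.
\end{proposition}

\begin{proof}
The operator $\mathcal I\theta=(\int_P^w\theta)\,dx$ multiplies $\hat\theta^P$ by $u$. Near each $P$, replace $dy$ by the convergent series $e^{-2\pi^2\mathcal I}\theta_{-k}$. This adds $2\pi^2$ to $t_{P,1}$ in \eqref{eynard}, so Proposition~\ref{dict} holds for the new classes. Sections~\ref{secD} and~\ref{secwave} apply to the new $y$. For $r$ even and $k$ odd, $dy$ still changes sign under $w\mapsto-w$. The proofs of \eqref{hirota} and Theorem~\ref{thpar} use nothing else about $y$.
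\end{proof}

\section{Calculations}\label{seccalc}

We end with examples, which also check the normalisations.

\subsection{Low genus}

Set $\lambda=1$ and let $\{\cdot\}$ denote the fractional part. When $r$ divides $2k+|a|$, \eqref{graph} gives
\[
\la a_1,\dots,a_4\ra_0=\frac r2\Big(\sum_{i=1}^4\sB_2(\tfrac{a_i}r)-\sB_2(-\tfrac kr)-\sum_{j=2}^4\sB_2\big(\{\tfrac{k+a_1+a_j}r\}\big)\Big).
\]
It follows that $\la1,3,c,d\ra_0-\la2,2,c,d\ra_0=\la1,1,c\ra_0\la1,1,d\ra_0$, as the first KP equation requires.

In genus one, Lemma~\ref{signed} gives
\[
2\big(\la a\ra_1^{\rm even}-\la a\ra_1^{\rm odd}\big)=\frac{(a+k)(a-k-r)+4}{48}
\]
when $r$ divides $a+k$. By \eqref{init} this equals $\la a\ra_1+\frac18\la a,0,0\ra_0$, in agreement with Theorem~\ref{thpar}.

\subsection{Bessel functions}

For $(r,k,\lambda)=(2,1,0)$ we have $\phi=z(\cosh v-1)$ in \eqref{Dlog}. So $z^{-\nu}\Phi_\nu$ is the normalised asymptotic series of the Bessel function $K_\nu(-z/\ep)$,
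\[
z^{-\nu}\Phi_\nu=1+\frac{1-4\nu^2}8\,\frac\ep z+\cdots .
\]
For $\nu=j+\frac12$ with $j\geq0$ an integer, the series terminates, and $z^{-1/2}\Phi_\nu$ is a monic polynomial of degree $j$. Hence $Z_{1/2}=1$ by \eqref{det}. This is the vanishing stated after Theorem~\ref{thpar}.

\subsection{Euler characteristics}

For $r=k=1$ and $a=0$, the bundle $E$ is the logarithmic tangent bundle of $\Mb_{g,n}$. Thus $\la0^n\ra_g$ is the orbifold Euler characteristic of $\mathcal M_{g,n}$ \cite{GLN}. Evaluating $z^{-N}\Phi_N$ at $z=0$ gives $Z[(N+1)\theta_0]/Z[N\theta_0]=f_N$. On the other hand, $f_N^{-1}$ is the value of $z^{-N}\cd z^N$ at infinity, where \eqref{Dlog} becomes Euler's integral. Therefore
\[
\sum_{n\geq1,\ \chi>0}\frac{\ep^\chi}{n!}\la0^n\ra_g\big((N+1)^n-N^n\big)=\sum_{m\geq1}\frac{\sB_{m+1}(-N)}{m(m+1)}\,\ep^m .
\]
This is a form of the Harer-Zagier formula \cite{HZ}. For instance, it gives $\la0\ra_1=-\frac1{12}$ and $\la0\ra_2=\frac1{120}$.

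\end{document}
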